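\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern,titlesec,geometry}
\usepackage[hidelinks]{hyperref}
\titleformat*{\subsection}{\itshape\mdseries}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\bar\partial}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\brak}{[\![\hbar]\!]}
\newcommand{\shom}{\mathscr{H}\!\mathit{om}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
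\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sR}{\mathscr R}
\newcommand{\sS}{\mathscr S}
\title{Higher differentials and optimal degeneration\\ for complex Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\sL$ be a line bundle on an $n$-dimensional compact Kähler Lagrangian $L$ in a holomorphic symplectic manifold. We prove that its local-to-global $\Ext$ spectral sequence degenerates if $\sL^2\otimes K_L^{-1}$ extends to order $\lfloor n/2\rfloor$, and that this order is optimal for every $n\ge2$. We also compute the first differential that can be non-zero for a given order of extension. The formula disproves the criterion $\dd_2(\omega)=0$, even for projective hyperkähler varieties.
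\end{abstract}

\subsection{Introduction.}
Let $X$ be a holomorphic symplectic manifold and $i:L\hookrightarrow X$ a compact Kähler Lagrangian of dimension $n$. Every line bundle $\sL$ on $L$ has a local-to-global spectral sequence
\begin{equation}\label{ss}
\mathrm E_2^{p,q}=\HH^p(L,\Omega^q_L)\Rightarrow\Ext^{p+q}(i_*\sL,i_*\sL).
\end{equation}
The main theorem of Mladenov's paper \cite{M1} asserts, for $X$ projective hyperkähler, that \eqref{ss} degenerates exactly when $\dd_2$ kills the Kähler class $\omega$. From this it is deduced that \eqref{ss} degenerates if $\sL$ extends to first order, or is a rational power of $K_L$. We shall see that all three assertions are false. Our purpose is to replace them by a sharp theorem, which also computes higher differentials.

Write $T$ for the tangent bundle of $L$, $\sI$ for its ideal sheaf, and $L^{(m)}$ for the neighbourhood defined by $\sI^{m+1}$. The symplectic form identifies $\sI^k/\sI^{k+1}$ with $S^kT$. Let $\kappa\in\Ext^1(\Omega^1_L,T)$ be the class of the conormal sequence, and let $\alpha$ be the composite
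$$T\xrightarrow{\At(T)}T\otimes\Omega^1_L[1]\xrightarrow{1\otimes\kappa}T\otimes T[2]\xrightarrow{\wedge}\wedge^2T[2].$$
Embed $S^{m+1}T$ in $T^{\otimes(m+1)}$ by $v^{m+1}\mapsto v^{\otimes(m+1)}$, apply $1\otimes\alpha^{\otimes m}$, and take the exterior product. In short, $v^{m+1}\mapsto v\wedge\alpha(v)^m$. This defines
$$\Psi_m:\HH^j(L,S^{m+1}T)\to\HH^{j+2m}(L,\wedge^{2m+1}T).$$
We can now state the results.

\begin{theorem}\label{main}
Let $m\ge0$. Suppose $\sL^2\otimes K_L^{-1}$ has an extension to $L^{(m)}$, and let $o\in\HH^2(L,S^{m+1}T)$ be the obstruction to extending it further to $L^{(m+1)}$. Then $\dd_r=0$ for $2\le r\le2m+1$, and
$$\dd_{2m+2}(x)=\pm\,2^{-m-1}\binom{2m+1}{m}^{-1}\,\Psi_m(o)\ctr x,\qquad x\in\HH^p(L,\Omega^q_L).$$
In particular, \eqref{ss} degenerates on $\mathrm E_2$ if $\sL^2\otimes K_L^{-1}$ extends to $L^{(\lfloor n/2\rfloor)}$.
\end{theorem}

For $m=0$ the hypothesis is empty, and $o$ is the product of $\kappa$ with the Atiyah class \cite{HT}. So for every line bundle the second differential is
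\begin{equation}\label{d2}
\dd_2(x)=\pm(\kappa\cdot c)\ctr x,\qquad c=c_1(\sL)-\tfrac12c_1(K_L).
\end{equation}

\begin{theorem}\label{sharp}
Let $m\ge0$ and $n\ge2m+2$. There are a Kähler holomorphic symplectic manifold $X$, a projective Lagrangian $L\subset X$ of dimension $n$ and a line bundle $\sL$ on $L$ such that $K_L$ extends to $X$, $\sL$ extends to $L^{(m)}$, and
$$\dd_r=0\ \text{ for }2\le r\le 2m+1,\qquad\dd_{2m+2}\ne0.$$
Hence the order $\lfloor n/2\rfloor$ is optimal for every $n\ge2$, and no fixed number of pages decides degeneration in all dimensions.
\end{theorem}

\begin{theorem}\label{proj}
If $\omega\in\HH^1(L,\Omega^1_L)$ is restricted from $X$, then $\dd_2(\omega)=0$ for every $\sL$. Nevertheless, there are examples with $X$ projective hyperkähler and $\dd_2\ne0$ in which
\begin{enumerate}
\item $X$ is a fourfold and $L$ is an abelian surface;
\item $X$ is a tenfold and $\sL=\sO_L$.
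\end{enumerate}
\end{theorem}

\subsection{Method of proof.}
We represent \eqref{ss} by a perturbation of the Dolbeault complex of $L$. The line bundle enters through a curvature form $\beta$, which measures its failure to extend, and the differential is affine linear in $\beta$. Quantisation gives degeneration when $\beta$ is half the curvature of $K_L$, whether or not $K_L$ has a square root. The main observation is that a change of $\beta$ vanishing to order $m+1$ along $L$ changes the differential only in weights $\ge2m+1$. The examples in Theorem \ref{sharp} are hypersurfaces in abelian varieties, embedded in leaf spaces of characteristic foliations. There $\dd_{2m+2}$ is a sum over a fibre of the Gauss map, and this sum has a pole when the hypersurface acquires a node.

\subsection{Generality.}
In Theorem \ref{main}, $X$ need not be compact or Kähler, and $L$ may be any compact Lagrangian whose Hodge-to-de Rham spectral sequence degenerates. The manifolds $X$ in Theorem \ref{sharp} are not compact when $m\ge1$. We do not know whether compactness of $X$ allows a smaller order when $n\ge4$.

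\subsection{Context.}
For $\sL=K_L^{1/2}$, degeneration was proved by Mladenov in \cite{M2}, independently of \cite{M1}, by applying semicontinuity to the modules of D'Agnolo--Schapira \cite{DS}; see also \cite{BGKP}. Our Proposition \ref{half} follows that strategy. More recently, he showed in \cite{M3} that if the Hodge algebra of $L$ is generated in holomorphic degrees $\le1$, then degeneration is equivalent to the vanishing of all $\dd_2^{p,1}$. By Theorem \ref{sharp}, that hypothesis cannot be dropped. The formality theorem of Arinkin--Căldăraru \cite{AC} gives degeneration when both $\sL$ and the normal bundle extend to $L^{(1)}$; the class $\alpha$ is their obstruction for the conormal bundle. Degeneration of \eqref{ss} is used as a hypothesis by Bottini--Carini \cite{BC}.

We borrow three further ideas. The description of the neighbourhood of $L$ by a Maurer--Cartan element comes from Kapustin--Rozansky \cite{KR}. Dolbeault models of formal neighbourhoods, and homological perturbation in them, are developed by Yu \cite{Y1,Y2}. The use of transposed operators to find the shift by $\frac12c_1(K_L)$ is familiar from the theory of Hitchin's connection \cite{Hi}.

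\subsection{Plan of paper.}
In \S\ref{sec1} we build the Dolbeault model and prove the weight estimate. The three theorems are proved in \S\ref{sec2}. In \S\ref{sec3} we give a necessary and sufficient condition for degeneration, valid for every line bundle, and a numerical form of Theorem \ref{main}.

\section{General results}\label{sec1}

\subsection{Notation.}
Sheaves live on the topological space $L$. We write $\sE=\bigoplus\sE^p$ for the sheaf of smooth $(0,\bullet)$-forms, and $\sE(F)$ for forms with values in a holomorphic bundle $F$. Besides the degree, written as a superscript, our objects carry a \emph{weight}, written as a subscript, and they are the products of their weight pieces. Commutators and linearity are understood in the graded sense. First Chern classes are normalised as Atiyah classes. The signs $\pm$ depend only on degrees and conventions.

\subsection{The formal neighbourhood.}
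Let $\sA=\prod_{k\ge0}\sE(S^kT)$, with $S^kT$ in weight $k$. The Poisson bracket of $T^*L$ is a holomorphic bidifferential operator, so it extends to a bracket of weight $-1$ on $\sA$.

\begin{proposition}\label{model}
There is $W\in\Gamma(\sA^1_{\ge2})$ with $\db W+\frac12\{W,W\}=0$ and an algebra map $\sO_X|_L\to\sA^0$ such that, for $D=\db+\{W,-\}$, the complex $(\sA/\sA_{>m},D)$ resolves $\sO_{L^{(m)}}$ for all $m$. The tensor $\partial f\mapsto\{W_2,f\}$ represents $\pm\kappa$. In particular, $\kappa\in\HH^1(T\otimes T)$ is symmetric.
\end{proposition}
\begin{proof}
Darboux coordinates adapted to $L$ give local Poisson isomorphisms $\varphi_i$ from the completion of $\sO_X$ along $L$ to $\prod S^kT$, which induce the identity on $\sO_L$. Being Poisson, the $\varphi_i\varphi_j^{-1}$ induce the identity on all graded pieces. Their logarithms are symplectic vector fields of positive weight, so they have unique Hamiltonians of weight $\ge2$.

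The sheaf of groups $\exp(\sA^0_{\ge2})$ is complete for a filtration with fine quotients. Hence $\varphi_i\varphi_j^{-1}=u_i^{-1}u_j$ for local sections $u_i$ of it. The maps $u_i\varphi_i$ glue. So do the operators $u_i\db u_i^{-1}$, and they have the form $D=\db+\{W,-\}$. The equation $D^2=0$ is the Maurer--Cartan equation, and the resolution property is the Dolbeault lemma. Finally, $\{W_2,-\}:\sE^0\to\sE^1(T)$ is the $\db$ of a smooth splitting of $\sO_{L^{(1)}}\to\sO_L$, so it represents $\pm\kappa$.
\end{proof}

\begin{definition}
A \emph{connection} on a line bundle $\sL$ is a degree one operator $\nabla$ on $\sA\otimes\sL$ which satisfies the Leibniz rule for $D$ and equals $\db$ up to terms of positive weight. Its \emph{curvature} $\nabla^2$ is a $D$-closed element of $\Gamma(\sA^2_{\ge1})$.
\end{definition}

Connections form a non-empty affine space over $\Gamma(\sA^1_{\ge1})$. Curvature is additive under tensor products. A connection on a positive power of $\sL$ comes from a unique connection on $\sL$.

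\begin{proposition}\label{curv}
Suppose a line bundle $\sM$ has an extension to $L^{(m)}$ with next obstruction $o$. Then it has a connection whose curvature $\beta$ has weight $\ge m+1$ and satisfies $[\beta_{m+1}]=\pm o$.
\end{proposition}
\begin{proof}
Take frames with $s_j=g_{ij}s_i$, and lifts $\tilde g_{ij}\in\sO_X^*$ which define the extension modulo $\sI^{m+1}$. The Čech coboundary of $\log(\tilde g_{ij}/g_{ij})\in\sA^0_{\ge1}$ has weight $\ge m+1$, and its leading term represents $o$. By a partition of unity, $\log(\tilde g_{ij}/g_{ij})=b_j-b_i+r_{ij}$, with $b_i$ of positive weight and $r_{ij}$ of weight $\ge m+1$. The flat local connections $\nabla_i$ killing $e^{b_i}s_i$ differ by $\pm Dr_{ij}$. Gluing them gives $\nabla=\nabla_i+\theta_i$ with $\theta_i$ of weight $\ge m+1$, and $\beta=D\theta_i$. In weight $m+1$ this procedure is the Čech--Dolbeault isomorphism.
\end{proof}

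\subsection{Homological algebra.}
Let $\sR=\sA\otimes\wedge T$, a graded commutative algebra with $\wedge^qT$ in degree $-q$ and weight $q$. For $v\in T$, write $p_v\in S^1T$ and $\xi_v\in\wedge^1T$ for its two copies. Let $\sJ$ be the ideal generated by the $p_v$, so that $\sR/\sJ=\sE(\wedge T)$. Let $\epsilon:\sR\to\sE$ be the projection to weight zero.

The Koszul differential $\delta$ is the $\sA$-linear derivation $\xi_v\mapsto p_v$. Put $Q_0=\db+\delta$. In weight $w>0$, let $h$ be $1/w$ times the $\sE$-linear derivation $p_v\mapsto\xi_v$, $\xi_v\mapsto0$. Then $h^2=0$ and $[Q_0,h]=1$ on $\ker\epsilon$.

\begin{remark}\label{acyclic}
The global $\sA$-linear maps $\sR\to\ker\epsilon$ of a fixed weight $j$ form an acyclic complex under $[Q_0,-]$. Indeed, filter by the exterior degree $q$ in the source. The filtration is finite, and the graded pieces $\Gamma(\Omega_L^q\otimes(\ker\epsilon)_{q+j})$ are Dolbeault complexes of bounded exact complexes of vector bundles. The piece $q=1$ is the complex of $\sA$-linear derivations of weight $j\ge1$, which is therefore acyclic too.
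\end{remark}

\begin{proposition}\label{koszul}
The derivation $D$ extends to a derivation $Q=Q_0+Q_1+\cdots$ of $\sR$ with $Q^2=0$. We have $Q_1\xi_v\equiv a(v)$ modulo $\sJ$, where $a\in\Gamma\sE^2(\shom(T,\wedge^2T))$ represents $\pm\alpha/2$. If $\hat a$ denotes the $\sA$-linear derivation $\xi_v\mapsto a(v)$, then the tensor $v\mapsto\hat a(a(v))$ is $\db$-exact.
\end{proposition}
\begin{proof}
A partition of unity gives some extension $Q$ with weight zero part $Q_0$. Its square is an $\sA$-linear derivation of positive weight commuting with $Q$. By Remark \ref{acyclic}, the lowest term of $Q^2$ is $[Q_0,Z]$ for an $\sA$-linear derivation $Z$ of the same weight. Replace $Q$ by $Q-Z$ and iterate. The process converges to a solution of $Q^2=0$.

Now $Q$ preserves $\sJ$. On $\sR/\sJ$ it is $\db+\hat a+Q_2+\cdots$, and all terms but the first are $\sE$-linear. So $Q^2=0$ gives $\db a=0$ and $\hat a^2=-[\db,Q_2]$ there.

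Let $b(v)$ be the component of $Q_1\xi_v$ in $\sE^1(S^1T\otimes\wedge^1T)$. Then $b(fv)=\{W_2,f\}\xi_v+fb(v)$. Thus $b$ differs by a tensor from a smooth $(1,0)$-connection on $T$ contracted with $W_2$, and $\db b$ represents $\pm\kappa\circ\At(T)$. For holomorphic $v$, the equation $[Q_0,Q_1]\xi_v=0$ gives $\db b(v)+\delta a(v)=0$, so $a(v)=-h\db b(v)$. Since $h(p_u\xi_w)=\frac12\xi_u\xi_w$, we get $[a]=\pm\alpha/2$.
\end{proof}

\begin{definition}
Let $\beta\in\Gamma(\sA^2_{\ge1})$ be $D$-closed. A \emph{$\beta$-differential} is a degree one operator $P$ on $\sR$ which satisfies the Leibniz rule over $(\sA,D)$, equals $Q_0$ up to terms of positive weight, and has $P^2=-\beta$. Since $\beta$ acts by zero on $\sE=\sA/\sA_{\ge1}$, we obtain a complex
$$\sC_\beta=\shom_{\sA}((\sR,P),\sE)=\textstyle\bigoplus_q\sE(\Omega^q_L).$$
Its differential is $\db$ plus terms lowering $q$. We filter by $q$, and index the spectral sequence of $\Gamma(\sC_\beta)$ so that $\mathrm E_2^{p,q}=\HH^p(L,\Omega_L^q)$.
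\end{definition}

\begin{proposition}\label{complex}
Put $Q_+=Q-Q_0$ and $\eta(\beta)=\sum_{j\ge0}h(-Q_+h)^j\beta$. Let $\bar\eta(\beta)$ be the image of $\eta(\beta)$ in $\sE(\wedge T)$.
\begin{enumerate}
\item $Q-\eta(\beta)$ is a $\beta$-differential. With this choice, the differentials of $\sC_{\beta+\beta'}$ and $\sC_\beta$ differ by $\pm\bar\eta(\beta')\ctr$.
\item The spectral sequence of $\sC_\beta$ does not depend on the $\beta$-differential.
\item If $\beta$ is the curvature of a connection on $\sL$, this spectral sequence is \eqref{ss}.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $y=(1+Q_+h)^{-1}\beta$, so that $\eta=hy$ and $Q\eta=\beta-hQ_0y$. The element $hQ_0y$ is killed by $Q$ and by $h$. Its lowest term is then killed by $Q_0$ and by $h$, so it is zero. Hence $Q\eta=\beta$. As $\eta$ is odd, $(Q-\eta)^2=-\beta$. The second claim follows from the linearity of $\eta$. The same argument shows that $(\ker\epsilon,Q)$ is acyclic on every open set.

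(2) Let $P,P'$ be two $\beta$-differentials. Their difference is $\sA$-linear of positive weight. Since $P^2=P'^2$, its lowest term commutes with $Q_0$. By Remark \ref{acyclic} this term can be removed by conjugating with some $1+Z$, where $Z$ is $\sA$-linear of the same weight. In the limit we get an isomorphism of the two complexes which is the identity on graded pieces.

(3) The tensor product of $Q-\eta$ and $\nabla$ squares to zero on $\sR\otimes\sL$. In a local holomorphic frame it is $Q+\theta$, with $\theta\in\ker\epsilon$ closed. So $\theta=Q\lambda$ with $\lambda\in\ker\epsilon$, and rescaling the frame by $e^{-\lambda}$ identifies $\sR\otimes\sL$ locally with $(\sR,Q)$. In particular, $\epsilon:\sR\otimes\sL\to\sE(\sL)$ is a quasi-isomorphism of complexes of $\sO_X$-modules. We obtain a natural map
$$\sC_\beta=\shom_{\sA}(\sR\otimes\sL,\sE(\sL))\to\mathrm R\shom_{\sO_X}(i_*\sL,i_*\sL).$$

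We check locally that it is a quasi-isomorphism. Let $w_1,\dots,w_n$ be equations of $L$, with Koszul complex $\mathscr K$ over $\sO_X$. By acyclicity, $w_j=Q\tilde\xi_j$. The weight one parts of the $\tilde\xi_j$ form a frame of $\wedge^1T$, so $\sR\cong\sA\otimes_{\sO_X}\mathscr K$ as differential graded algebras. Thus $\sC_\beta\cong\shom_{\sO_X}(\mathscr K,\sE)$, and restriction along the quasi-isomorphism $\mathscr K\to\sR$ proves the claim.

The graded pieces of $\sC_\beta$ are soft resolutions of $\Omega^q_L[-q]$. So its filtration is equivalent to the canonical one, which defines \eqref{ss}.
\end{proof}

\subsection{The weight estimate.}
\begin{proposition}\label{estimate}
If $\beta$ has weight $\ge m+1$, then $\bar\eta(\beta)$ has weight $\ge2m+1$. Its component of weight $2m+1$ is $\db$-closed, with class
$$\pm\,2^{-m}\binom{2m+1}{m}^{-1}\Psi_m([\beta_{m+1}]).$$
\end{proposition}
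\begin{proof}
The operator $Q_+$ preserves each $\sJ^k$ and raises the weight. The operator $h$ preserves the weight and maps $\sJ^k$ to $\sJ^{k-1}$. Since $\beta\in\sJ^{m+1}$, the term $h(-Q_+h)^j\beta$ lies in $\sJ$ for $j<m$. It has weight $\ge m+1+j$ for all $j$. This proves the first claim.

On $\sJ^k/\sJ^{k+1}$ the operator $Q_1$ acts as $\hat a$. So the component of weight $2m+1$ is $\pm(h\hat a)^mh\beta_{m+1}$. The operator $(h\hat a)^mh$ is a $\db$-closed tensor, and we evaluate it on $p_v^{m+1}$. We have $h(p_v^{m+1})=\xi_vp_v^m$ and
$$h\hat a\big(\xi_v\,a(v)^j\,p_v^{m-j}\big)\equiv\frac{m-j}{m+j+2}\;\xi_v\,a(v)^{j+1}\,p_v^{m-j-1}$$
modulo terms with a factor $\hat a(a(v))$. Those terms are $\db$-exact tensors by Proposition \ref{koszul}, and they stay exact under $h$ and $\hat a$. The product of the coefficients for $0\le j<m$ is $\binom{2m+1}{m}^{-1}$, and $[a]=\pm\alpha/2$.
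\end{proof}

\section{Applications}\label{sec2}

\subsection{Degeneration.}
\begin{proposition}\label{half}
There is a connection on $K_L$, with curvature $\beta_K$, such that the spectral sequence of $\sC_{\beta_K/2}$ degenerates on $\mathrm E_2$.
\end{proposition}
\begin{proof}
\emph{Step 1: quantising $W$.} Let $F_k\sD$ be the sheaf of holomorphic differential operators of order $\le k$ on $L$. The algebra $\sA_\hbar=\prod_k\hbar^k\sE(F_k\sD)$ acts on $\sE\brak$, and we give its $k$th factor weight $k$. We have $\sA_\hbar/\hbar=\sA$, and $\hbar^{-1}[-,-]$ induces the Poisson bracket.

Lift $W$ to $\widehat W\in\Gamma(\sA_\hbar)$ of weight $\ge2$, and put
$$w=\hbar^{-1}\widehat W,\qquad\nabla_\hbar=\db+w,\qquad D_\hbar=[\nabla_\hbar,-],\qquad\Theta=\nabla_\hbar^2=\db w+\tfrac12[w,w].$$
Then $D_\hbar$ is a derivation of $\sA_\hbar$ lifting $D$. A priori $\Theta\in\hbar^{-1}\sA_\hbar$, and the Maurer--Cartan equation says that $\Theta\in\sA_\hbar$. It has positive weight, $D_\hbar\Theta=0$ and $D_\hbar^2=[\Theta,-]$. Let $\vartheta\in\Gamma(\sA^2_{\ge1})$ be its reduction modulo $\hbar$.

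\emph{Step 2: the curvature of $K_L$.} Let $\tau$ be transposition of differential operators, combined with $\hbar\mapsto-\hbar$. It is an anti-isomorphism from $\sA_\hbar$ to the analogous algebra of operators on $K_L$. It commutes with $\db$ and induces the identity of $\sA$. The operator
$$\nabla'_\hbar=\db-\tau(w)=\db+\hbar^{-1}\tau(\widehat W)$$
has square $-\tau(\Theta)$, because $-\tau$ preserves commutators.

Consider the bimodule $\prod_k\hbar^k\sE(K_L\otimes F_k\sD)$ of operators from $\sO_L$ to $K_L$. Since $\widehat W$ and $\tau(\widehat W)$ both lift $W$, it is preserved by $Z\mapsto\nabla'_\hbar Z-(-1)^{|Z|}Z\nabla_\hbar$. The square of this map is $Z\mapsto-\tau(\Theta)Z-Z\Theta$. Modulo $\hbar$ we get a connection on $K_L$ with curvature $\beta_K=-2\vartheta$.

\emph{Step 3: the resolution.} Let $\sR_\hbar=\sA_\hbar\otimes_{\sO_L}\wedge T$. Let $\delta_\hbar$ be $\hbar$ times the Spencer differential, and let $\epsilon:\sR_\hbar\to\sE\brak$ be evaluation of operators on $1$. Both have weight zero. The filtered Spencer complexes
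$$\cdots\to F_{k-1}\sD\otimes T\to F_k\sD\to\sO_L\to0\qquad(k\ge0)$$
are exact sequences of vector bundles. So the first assertion of Remark \ref{acyclic} holds for $\sR_\hbar$ and $\db+\delta_\hbar$, with the same proof.

We claim that there is a degree one operator $P$ on $\sR_\hbar$, satisfying the Leibniz rule for $D_\hbar$ and equal to $\db+\delta_\hbar$ up to terms of positive weight, such that
$$\epsilon P=\nabla_\hbar\epsilon,\qquad P^2=\Theta.$$
As a smooth bundle $\wedge T$ is a summand of a trivial one, so $\sR_\hbar$ is a homogeneous summand of a free $\sA_\hbar$-module. Hence an operator $P$ with the Leibniz rule and the required weight zero part exists. The map $\nabla_\hbar\epsilon-\epsilon P$ is linear of positive weight. Lifting it through $\epsilon$ and adding the lift to $P$, we achieve the first equation. Now $P^2-\Theta$ is linear of positive weight, commutes with $P$, and takes values in $\ker\epsilon$. So we can remove its lowest term by adding to $P$ a linear map into $\ker\epsilon$ of that weight. Iterating proves the claim.

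Put $\sC_\hbar=\shom_{\sA_\hbar}(\sR_\hbar,\sE\brak)=\bigoplus_q\sE(\Omega_L^q)\brak$. Both $P$ and $\nabla_\hbar$ square to $\Theta$, so this is a complex. Modulo $\hbar$ we have $P^2=-\beta_K/2$, and therefore $\sC_\hbar/\hbar=\sC_{\beta_K/2}$.

\emph{Step 4: semicontinuity.} The maps of weight $\ge0$ form a subcomplex $\sC'=\bigoplus_q\hbar^q\sE(\Omega^q_L)\brak$ of $\sC_\hbar$. The quotient $\sC'/\hbar\sC'$ is its weight zero part, which is the smooth de Rham complex. The global cocycle $\epsilon$ maps to the function $1$ there. By the Poincaré lemma, it gives quasi-isomorphisms $\C[\hbar]/\hbar^N\to\sC'/\hbar^N$ for all $N$. Taking global sections and then the limit, by the Mittag-Leffler condition, we get $\HH^k(\Gamma\sC')=\HH^k(L,\C)\brak$. As $\sC'$ and $\sC_\hbar$ agree after inverting $\hbar$, the module $\HH^k(\Gamma\sC_\hbar)$ has rank $b_k(L)$.

By the homological perturbation lemma, $\Gamma\sC_\hbar$ is homotopy equivalent to a complex with terms $\HH^k(\Gamma\sC_{\beta_K/2})\brak$. Hence
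$$\dim\HH^k(\Gamma\sC_{\beta_K/2})\ge b_k(L)=\sum_{p+q=k}\dim\mathrm E_2^{p,q},$$
which forces all differentials to vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $\sM=\sL^2\otimes K_L^{-1}$ the connection of Proposition \ref{curv}, with curvature $\beta$. Then $\sL$ has a connection with curvature $(\beta_K+\beta)/2$. By Proposition \ref{complex}, \eqref{ss} is the spectral sequence of the differential
$$\mathsf d'=\mathsf d\pm\tfrac12\bar\eta(\beta)\ctr,$$
where $\mathsf d$ is the differential of $\sC_{\beta_K/2}$.

Let $x\in\HH^p(L,\Omega^q_L)$. By Proposition \ref{half} there is a $\mathsf d$-cocycle $\tilde x=x_q+x_{q-1}+\cdots$, with $x_j\in\Gamma\sE(\Omega_L^j)$ and $[x_q]=x$. Then $\mathsf d'\tilde x=\pm\frac12\bar\eta(\beta)\ctr\tilde x$. By Proposition \ref{estimate}, this has holomorphic degree at most $q-2m-1$, and its component in that degree has class $\pm2^{-m-1}\binom{2m+1}{m}^{-1}\Psi_m(o)\ctr x$. This gives the stated values of $\dd_2,\dots,\dd_{2m+2}$. Finally, $\dd_r=0$ for $r>n$ for degree reasons, and $2\lfloor n/2\rfloor+1\ge n$.
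\end{proof}

\subsection{Projective hyperkähler examples.}
\begin{proof}[Proof of Theorem \ref{proj}]
A class $\omega$ restricted from $X$ lifts to $\HH^1(L,\Omega^1_X|_L)$, so $\kappa\cdot\omega=0$. By \eqref{d2} and the symmetry of $\kappa$,
$$\dd_2(\omega)=\pm(\kappa\cdot c)\ctr\omega=\pm(\kappa\cdot\omega)\ctr c=0.$$
In the examples we use that, for a normal field $\theta\in\HH^0(\Omega^1_L)$, the class $\kappa\cdot\theta\in\HH^1(T)$ is up to sign the Kodaira--Spencer class of the deformation of $L$ along $\theta$.

(1) Let $S$ be a projective K3 surface with a non-isotrivial elliptic fibration. Choose a smooth fibre $E_1$ with non-zero Kodaira--Spencer class. All but finitely many $j$-invariants occur among the smooth fibres, so there is another smooth fibre $E_2$ isogenous to $E_1$. Take $L=E_1\times E_2$ in the Hilbert square $X=S^{[2]}$, and let $\sL$ be the line bundle of the graph of an isogeny.

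Near $L$, the variety $X$ is isomorphic to $S\times S$. So $\kappa=\kappa_1+\kappa_2$, with $\kappa_j\in\HH^1(E_j,T_{E_j}^{\otimes2})$ and $\kappa_1\ne0$. Let $\theta_j$ generate $\HH^0(\Omega^1_{E_j})$. The coefficient of $\theta_1\bar\theta_2$ in $c=c_1(\sL)$ is non-zero. By \eqref{d2}, $\dd_2(\theta_1)$ is a non-zero multiple of $\bar\theta_1\bar\theta_2$.

(2) Let $S$ be a K3 surface with $\mathrm{Pic}(S)=\mathbf ZH$ and $H^2=2$. The moduli space $X$ of stable sheaves with Mukai vector $(0,2H,1)$ is a projective hyperkähler tenfold. For a smooth curve $C\in|H|$, the moduli space $L$ of stable bundles of rank $2$ and degree $3$ on $C$ embeds in $X$. It is a component of a fibre of the Lagrangian fibration $X\to|2H|$, hence a smooth Lagrangian; see \cite{DEL}.

Let $J$ be the Jacobian of $C$, and let $N\subset L$ be the Fano threefold of bundles with fixed determinant. We use two classical facts.
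\begin{itemize}
\item The étale cover $N\times J\to L$ induces $\HH^*(L,\C)\cong\HH^*(N,\C)\otimes\HH^*(J,\C)$ \cite{HN}.
\item We have $b_1(N)=0$ and $b_2(N)=1$, and the intermediate Jacobian of $N$ is $J$ \cite{MN}.
\end{itemize}
So the restriction of an ample class of $X$ has the form
$$\omega=s\,c_1(K_L)+\theta_1\theta_1'+\theta_2\theta_2',$$
where $s\ne0$, and the $\theta_j$ and $\theta'_j$ are bases of $\HH^{1,0}(J)$ and $\HH^{0,1}(J)$. From $\kappa\cdot\omega=0$ we get
$$s\,\kappa\cdot c_1(K_L)=\pm\sum_j(\kappa\cdot\theta_j)\,\theta_j'.$$

The system $|H|$ contains irreducible nodal curves, so the period map of its smooth members is not constant. For general $C$, moving $C$ therefore moves $L$ inside $X$ and changes the Hodge structure on $\HH^3(N)$ to first order. The derivative of the period map is contraction with the Kodaira--Spencer class. Hence there are $j$ and $\psi\in\HH^{2,1}(N)$ such that $(\kappa\cdot\theta_j)\ctr\psi$ has a non-zero component in $\HH^{1,2}(N)\otimes\HH^0(J)$. As the $\theta'_j$ are independent, $(\kappa\cdot c_1(K_L))\ctr\psi$ has a non-zero component in $\HH^{1,2}(N)\otimes\HH^{0,1}(J)$. By \eqref{d2}, $\dd_2(\psi)\neq0$ for $\sL=\sO_L$.
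\end{proof}

\begin{remark}
The proof in \cite{M1} writes $\dd_2=\dd_2^{\mathrm o}+\mathrm L_\omega\dd_2'$ on primitive classes, and then treats $\dd_2'$ as commuting with the Lefschetz operator $\mathrm L_\omega$. Only $\dd_2$ is known to do so. In the first example $\dd_2$ is non-zero on the primitive class $\theta_1\theta_2$ of middle degree, so $\dd_2'\ne0$.
\end{remark}

\subsection{Optimality.}
Fix $m\ge1$ and put $d=2m+1$. Let $A$ be an abelian variety of dimension $d+1$ with a surjective homomorphism $\pi:A\to E$ to an elliptic curve. Let $U$ be its Lie algebra and $\ell=d\pi\in U^*$. For a sufficiently ample line bundle $\sH$, choose $f_0\in\HH^0(A,\sH)$ whose divisor has a single singular point $x_0$, an ordinary node, with Hessian form $B$. Choose $g\in\HH^0(A,\sH)$ with $g(x_0)\ne0$. For small $t\ne0$, the hypersurface
$$V=\{f=0\},\qquad f=f_0-tg,$$
is smooth, and $K_V\cong\sH|_V$.

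Choose $y\in U^*$ such that $B$ is non-degenerate on $\ker y$, and $[y]$ is a regular value of the Gauss map of $\{f_0=0\}\setminus\{x_0\}$. The space $\ker y\cap\ker\ell$ has dimension at least $2m>d/2$, so it is not $B$-isotropic. Hence we can choose $u,v\in U$ with
$$y(u)=\ell(u)=0,\qquad B(u,u)\ne0,\qquad\ell(v)=1.$$

In $T^*A=A\times U^*$ consider the hypersurface
$$Y=\{(x,p):f(x)+g(x)\phi(p)=0\},\qquad\phi(p)=p(u)+p(v)\,p(u)^m.$$
It is smooth near $V=V\times\{0\}$. In a local trivialisation of $\sH$, its characteristic foliation is generated by the Hamiltonian field $\zeta$ given by
\begin{equation}\label{flow}
\dot x=g\,\partial_p\phi,\qquad\dot p=-df-\phi\,dg.\qquad\text{In particular, }\ \ell(\dot x)=g\,p(u)^m.
\end{equation}
Along $V$ we have $\zeta=(gu,-df)$, which is nowhere tangent to $V$. So there is a smooth real submanifold $X'\subset Y$ of real codimension two, containing $V$ and transverse to the leaves. It is locally identified with the leaf space, which makes it a holomorphic symplectic manifold of dimension $2d$. The submanifold $V\subset X'$ is a complex Lagrangian. We shrink $X'$ around $V$ when needed.

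Let $\PP$ be the space of lines in $U^*$, and let $\sS=\ker(U\otimes\sO_\PP\to\sO_\PP(1))$. The Gauss map $G:V\to\PP$ has $G^*\sS=T_V$ and $G^*\sO(1)=\sH|_V$, so it is finite and surjective. Define $e_k(u)\in\HH^1(\PP,S^{k+1}\sS\otimes\sO(-1))$ as the image of $u^k$ under the connecting map of
\begin{equation}\label{sym}
0\to S^{k+1}\sS\otimes\sO(-1)\to S^{k+1}U\otimes\sO(-1)\to S^kU\otimes\sO\to0.
\end{equation}
The last map differentiates a polynomial on $U^*$ along the tautological line. The class $e_0\in\HH^1(\Omega^1_\PP)$ is the hyperplane class up to sign.

\begin{proposition}\label{geometry}
\begin{enumerate}
\item $K_V$ extends to $X'$, and $X'$ is Kähler.
\item $\pi|_V$ extends to a map $V^{(m)}\to E$. The obstruction to extending this map further is $\pm\gamma$, where $\gamma=g\,G^*e_m(u)\in\HH^1(S^{m+1}T_V)$.
\item As maps $\Omega_V^1\to T_V[1]$, we have $\kappa_V=\pm g\,G^*e_1(u)$. Moreover $\At(T_V)=\pm\II\cdot G^*e_0$, where $\II\in\HH^0(S^2\Omega_V^1\otimes\sH)$ is the Hessian of $f$ restricted to $T_V$.
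\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $h_{ij}$ be transition functions of $\sH$. The obstruction to a holomorphic connection along the leaves on the pullback of $\sH$ to $Y$ is the cocycle
$$\zeta(\log h_{ij})=\sum_a\partial_{p_a}\phi\cdot g\,\partial_a\log h_{ij}.$$
Each $g\,\partial_a\log h_{ij}$ is a coboundary, because $\HH^1(A,\sH)=0$. So such a connection exists. It is flat, since the leaves are curves, and so the pullback descends to a holomorphic line bundle on $X'$ extending $K_V$.

Give this bundle a metric whose curvature is positive on $T_V$. Let $\rho\ge0$ be a smooth function vanishing on $V$, with non-degenerate normal Hessian. Adding a large multiple of $\sqrt{-1}\,\partial\db\rho$ to the curvature gives a Kähler form near $V$.

(2) Choose local holomorphic splittings $\nu_i$ of $df:U\otimes\sO_V\to\sH|_V$. Put $\nu_{ij}=\nu_j-\nu_i$ and $u_i=u-df(u)\nu_i$; these are tangent to $V$. For $q\in\Omega^1_V$, let $q_i\in U^*$ be the lift of $q$ which kills $\nu_i$. Then $q_j=q_i-q(\nu_{ij})df$. In \eqref{sym}, lift $u^k$ to its primitive vanishing on $\{p(\nu_i)=0\}$. This shows that $G^*e_k(u)$ is represented by the cocycle
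\begin{equation}\label{cocycle}
q\longmapsto\int_0^{q(\nu_{ij})}\big(q(u_i)-s\,df(u)\big)^k\,ds.
\end{equation}

Extend the $\nu_i$ locally to $A$. The holomorphic transversals $X_i=\{p(\nu_i)=0\}\subset Y$ are charts of $X'$, and $\pi$ defines maps $\pi_i:X_i\to E$. Start from a point of $X_i$ with normal coordinate $q$. To first order in $(q,s)$, the flow \eqref{flow} has $p(s)=q_i-s\,df$, and it reaches $X_j$ at time $s=q(\nu_{ij})$. Now integrate $\ell(\dot x)=g\,p(u)^m$. We find that $\pi_j-\pi_i$ is congruent modulo $\sI^{m+2}$ to $g$ times \eqref{cocycle} with $k=m$. This proves (2).

(3) We have $T_{X'}|_V=T_Y|_V/\langle\zeta\rangle$, where $T_Y|_V=\{(z,p):df(z)+g\,p(u)=0\}$. The normal sequence has the local splittings $q\mapsto(-g\,q(u_i)\nu_i,\,q_i)$. The $j$th minus the $i$th equals
$$q(\nu_{ij})\,\zeta-g\,\big(q(u_i)\nu_{ij}+q(\nu_{ij})u_j,\ 0\big).$$
The vector $q(u_i)\nu_{ij}+q(\nu_{ij})u_j$ is the derivative in $q$ of \eqref{cocycle} with $k=1$. This gives $\kappa_V$. Finally, the local connections $\partial_zz'+\II(z,z')\nu_i$ on $T_V$ differ by $\II\cdot\nu_{ij}$.
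\end{proof}

Choose linear coordinates $z_0,\dots,z_d$ on $U$ with $y=dz_0$. Let $\varpi\in\HH^0(K_V)$ be the residue of $g\,dz_0\wedge\dots\wedge dz_d/f$.

\begin{proposition}\label{nonzero}
For small $t\ne0$, the class $\Psi_m(\gamma)\ctr\varpi\in\HH^d(V,\sO_V)$ is non-zero.
\end{proposition}
\begin{proof}
We show that its Serre pairing with $\varpi$, namely $\int_V\Psi_m(\gamma)\cdot\varpi^2$, is non-zero.

\emph{Step 1: a class on $\PP$.} The cup product $e_m(u)\,e_1(u)^m\,e_0^m$ has $d$ factors. Take one tensor index from each factor and form their exterior product. Since $\sS(-1)=\Omega^1_\PP$, this gives
$$\Phi(u)\in\HH^d(\PP,\sS^{\otimes2m}\otimes K_\PP)=\HH^0(\PP,(\sS^\vee)^{\otimes2m})^*.$$
By Proposition \ref{geometry} and the definition of $\Psi_m$, the class $\Psi_m(\gamma)$ is a non-zero constant times $g^{m+1}\,\II^{\otimes m}\cdot G^*\Phi(u)$. Here each $\II$ pairs a free index of $e_m(u)$ with the free index of one $e_1(u)$.

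By the Borel--Weil theorem, $(U^*)^{\otimes2m}$ surjects onto $\HH^0((\sS^\vee)^{\otimes2m})$. So we may view $\Phi(u)$ in $U^{\otimes2m}$. As a function of $u$ it is homogeneous of degree $2m$ and $\mathrm{GL}(U)$-equivariant. The representation $S^{2m}U$ occurs once in $U^{\otimes2m}$, so $\Phi(u)=C\,u^{\otimes2m}$ for a constant $C$.

Contraction with $\lambda\in U^*$ maps the sequence \eqref{sym} for $k$ to the one for $k-1$. So $k$ contractions take $e_k(u)$ to $k!\,\lambda(u)^ke_0$. Hence $\langle\Phi(u),\lambda^{\otimes2m}\rangle$ is a non-zero multiple of $\lambda(u)^{2m}\int_\PP e_0^d$, and $C\ne0$.

\emph{Step 2: the trace.} The relative canonical bundle of $G$ is $K_{V/\PP}=K_V^2\otimes\sH^d$. Therefore $\chi=g^{m+1}\,\II^{\otimes m}\,\varpi^2$ is a section of $G^*(\sS^\vee)^{\otimes2m}\otimes K_{V/\PP}$. Duality for the finite map $G$ gives
$$\int_VG^*\Phi(u)\cdot\chi=\int_\PP\Phi(u)\cdot\mathrm{Tr}_G(\chi)=C\,\big\langle\mathrm{Tr}_G(\chi)([y]),\,u^{\otimes2m}\big\rangle.$$
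For the last equality, lift $\mathrm{Tr}_G(\chi)$ to $(U^*)^{\otimes2m}$ and use $u\in\ker y=\sS_{[y]}$.

Over a regular value, the trace is the sum of $\chi/\det(dG)$ along the fibre, and $dG=\pm\II$. The fibre over $[y]$ is $Z_t=\{f=\partial_1f=\dots=\partial_df=0\}$. At its points $\varpi=g\,dz_1\wedge\dots\wedge dz_d/\partial_0f$. So it suffices to show that $[y]$ is a regular value of $G$ and that
$$\Sigma(t)=\sum_{x\in Z_t}\frac{g^{m+3}\,(\partial_u^2f)^m}{(\partial_0f)^2\,\det(\partial_i\partial_jf)_{1\le i,j\le d}}\,(x)\ne0.$$
Each term is independent of the trivialisation of $\sH$.

\emph{Step 3: the node.} Near $x_0$, trivialise $\sH$ by $g$, so that $f=f_0-t$, and centre the coordinates at $x_0$. The form $B$ is non-degenerate on both $U$ and $\ker y$. Hence $\partial_1f_0=\dots=\partial_df_0=0$ defines a smooth curve with coordinate $z_0$, on which
$$f_0=bz_0^2+O(z_0^3),\qquad\partial_0f_0=2bz_0+O(z_0^2),\qquad b\ne0.$$
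So $Z_t$ has two points near $x_0$, and at each of them $(\partial_0f)^2\sim4bt$.

By the choice of $y$, the other points of $Z_0$ are non-degenerate solutions, at which the denominator is non-zero. They are finite in number by compactness. The remaining points of $Z_t$ converge to them, and so contribute a bounded amount. Thus $[y]$ is a regular value for small $t\ne0$, and
\[
\lim_{t\to0}t\,\Sigma(t)=\frac{B(u,u)^m}{2b\,\det(B|_{\ker y})}\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose first that $n=2m+2$. For $m=0$ use the first example of Theorem \ref{proj}. For $m\ge1$ take
$$L=V\times E\subset X=X'\times T^*E,\qquad\sL=(\pi\times\mathrm{id})^*\mathscr P,$$
where $\mathscr P$ is the Poincaré bundle on $E\times E$. By Proposition \ref{geometry}, $X$ is Kähler, $K_L$ extends to $X$, and $\pi\times\mathrm{id}$ extends to $L^{(m)}$. So $\sL$ extends to $L^{(m)}$.

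The next obstruction for $\sL$ is the obstruction for the map, contracted with $\At(\mathscr P)$; this follows by expanding the transition functions of $\mathscr P$ to first order. The contraction of $\At(\mathscr P)$ with the invariant vector field of the first factor is a generator $\theta'$ of $\HH^1(E,\sO_E)$ on the second. So the obstruction for $\sL^2\otimes K_L^{-1}$ is $o=\pm2\,\gamma\boxtimes\theta'$.

The classes $\kappa$ and $\At(T)$ of $L$ are pulled back from $V$. Hence $\Psi_m(o)=\pm2\,\Psi_m(\gamma)\boxtimes\theta'$. By Theorem \ref{main}, $\dd_r=0$ for $r\le2m+1$, and $\dd_{2m+2}(\varpi)$ is a non-zero multiple of $(\Psi_m(\gamma)\ctr\varpi)\boxtimes\theta'$. This is non-zero by Proposition \ref{nonzero}.

For larger $n$, take the product with copies of $E\subset T^*E$ and pull $\sL$ back. All the classes in Theorem \ref{main} are then pulled back, so $\dd_{2m+2}$ stays non-zero.
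\end{proof}

\section{Variants}\label{sec3}

\subsection{Arbitrary line bundles.}
The model of \S\ref{sec1} computes the $\Ext$ groups of all line bundles at once. Choose line bundles $\sN_j$ whose Chern classes form a basis of $\mathrm{NS}(L)_{\mathbf Q}$, and connections on them with curvatures $\beta^{(j)}$. For $c=\sum x_j\,c_1(\sN_j)$, put $\beta(c)=\frac12\beta_K+\sum x_j\beta^{(j)}$. Write the differential of $\sC_{\beta(c)}$ from Proposition \ref{complex}(1) as $\db+\mathsf t(c)$, so that $\mathsf t(c)$ is affine linear in $c$. Fix a Kähler metric, with harmonic projection $\Pi$ and Green operator $\mathsf G$. On harmonic forms define
$$\Delta(c)=\sum_{k\ge0}\Pi\,\mathsf t(c)\big(-\db^*\mathsf G\,\mathsf t(c)\big)^k.$$
The $k$th term raises $p$ by at least $k+2$. So $\Delta$ is a polynomial in $c$ of degree at most $n-1$.

\begin{theorem}\label{all}
For any $\sL$, put $c=c_1(\sL)-\frac12c_1(K_L)$. Then $\Delta(c)$ is a differential on $\bigoplus\HH^p(L,\Omega_L^q)$ with cohomology $\Ext^*(i_*\sL,i_*\sL)$. Hence \eqref{ss} degenerates on $\mathrm E_2$ if and only if $\Delta(c)=0$. We have $\Delta(0)=0$, and \eqref{ss} depends on $\sL$ only through its rational Chern class.
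\end{theorem}
\begin{proof}
On a compact Kähler manifold, a line bundle with zero rational Chern class has constant transition functions. It therefore has a connection with zero curvature. Some positive power of $\sL$ is the product of such a bundle with powers of $K_L$ and of the $\sN_j$. So $\sL$ has a connection with curvature $\beta(c)$, and Proposition \ref{complex}(3) applies. The homological perturbation lemma transfers $\db+\mathsf t(c)$ to $\Delta(c)$. Counting dimensions, degeneration is equivalent to $\Delta(c)=0$. In the same way, Proposition \ref{half} gives $\Delta(0)=0$.
\end{proof}

\subsection{A numerical hypothesis.}
\begin{corollary}
Suppose $c_1(\sL)-\frac12c_1(K_L)$ is a rational combination of Chern classes of line bundles which extend to $L^{(m)}$. Then $\dd_r=0$ for $2\le r\le2m+1$. In particular, if $X$ is projective and $L$ has Picard number one, then \eqref{ss} degenerates for every $\sL$.
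\end{corollary}
\begin{proof}
By Proposition \ref{curv} and the preceding proof, $\sL$ has a connection with curvature $\frac12\beta_K+\beta$, where $\beta$ has weight $\ge m+1$. The proof of Theorem \ref{main} now applies unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} D. Arinkin and A. Căldăraru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. 231 (2012), 815--842.
\bibitem{BGKP} V. Baranovsky, V. Ginzburg, D. Kaledin and J. Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties}, Selecta Math. 22 (2016), 1--25.
\bibitem{BC} A. Bottini and R. Carini, \emph{Semi-rigid stable sheaves: a criterion and examples}, arXiv:2603.09477.
\bibitem{DS} A. D'Agnolo and P. Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. 213 (2007), 358--379.
\bibitem{DEL} R. Donagi, L. Ein and R. Lazarsfeld, \emph{Nilpotent cones and sheaves on K3 surfaces}, Contemp. Math. 207 (1997), 51--61.
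\bibitem{HN} G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975), 215--248.
\bibitem{Hi} N. Hitchin, \emph{Flat connections and geometric quantization}, Comm. Math. Phys. 131 (1990), 347--380.
\bibitem{HT} D. Huybrechts and R. P. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010), 545--569.
\bibitem{KR} A. Kapustin and L. Rozansky, \emph{Three-dimensional topological field theory and symplectic algebraic geometry II}, arXiv:0909.3643.
\bibitem{M1} B. Mladenov, \emph{Degeneration of spectral sequences and complex Lagrangian submanifolds}, arXiv:1907.04742.
\bibitem{M2} B. Mladenov, \emph{Formality of differential graded algebras and complex Lagrangian submanifolds}, Selecta Math. 30 (2024), article 8.
\bibitem{M3} B. Mladenov, \emph{Deformations of cohomology classes and spectral sequences}, arXiv:2610.32593.
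\bibitem{MN} D. Mumford and P. Newstead, \emph{Periods of a moduli space of bundles on curves}, Amer. J. Math. 90 (1968), 1200--1208.
\bibitem{Y1} S. Yu, \emph{Dolbeault dga of a formal neighborhood}, arXiv:1206.5155.
\bibitem{Y2} S. Yu, \emph{Todd class via homotopy perturbation theory}, arXiv:1510.07936.
\end{thebibliography}

\end{document}
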